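# Embedding Bounded-Degree Complexes in High Dimensional Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bounded-degree graph can be completed to a bounded-degree expander by adding edges. Dikstein asked whether simplicial complexes can likewise be completed to high dimensional expanders (HDXs). We prove that they can, with polylogarithmic overhead. For every dimension $d$ and every $\lambda>0$, each bounded-degree complex of dimension at most $d$ on $n$ vertices is an induced subcomplex of a bounded-degree, unweighted, $d$-dimensional $\lambda$-two-sided HDX on $n\cdot\operatorname{polylog}(n)$ vertices.

The proof routes a fine subdivision of the given complex through a quotient of an affine building. It then undoes the subdivision in $O(\log\log n)$ steps, using a height function on a second quotient to keep every link expanding.

We also show that constant overhead is possible if degrees and weights are unrestricted. With bounded degree, overhead $o(\log n)$ would force the existence of superexponentially many bounded-degree complexes with vanishing first Betti number.

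## 1 Introduction

The union of a bounded-degree graph with a bounded-degree expander on the same vertices is again an expander. So expansion says nothing about which subgraphs may appear, and any graph can be assumed to sit inside an expander. Dinur's proof of the PCP theorem uses this in its preprocessing step [Din07].

Bounded-degree high dimensional expanders seem far less flexible. The standard examples with strong local expansion are algebraic [LSV05, KO18], and superimposing a complex on one of them disconnects the links. There is also a global obstruction. By Garland's theorem [Gar73], every cycle in a strong HDX is a rational boundary. An edge between two distant vertices creates a long cycle that must be filled, and the faces that fill it need expanding links of their own.

Dikstein [Dik23, Section 1.7] asked whether every simplicial complex can be embedded in an HDX that is larger by only a constant factor. We show that a polylogarithmic factor suffices for bounded-degree complexes, with a host that has bounded degree, uniform weights and arbitrarily good expansion.

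### 1.1 High dimensional expanders

A *complex* $X$ is a finite downward-closed family of sets, called faces. The faces of size $i+1$ form $X(i)$. The *degree* of $X$ is the largest number of faces containing one vertex. A subcomplex is *induced* if it contains every face of $X$ spanned by its vertices. We write $s+v$ for $s\cup\{v\}$.

If all maximal faces have the same size, $X$ is *pure*. Its maximal faces are then called *chambers*, and faces with one vertex fewer are *panels*.

Give the chambers positive weights. Let $s$ be a face, possibly empty, with at least two vertices fewer than a chamber. Its *link graph* $X_s$ has the vertices $v\notin s$ with $s+v\in X$. The weight of an edge $uv$ is the total weight of the chambers containing $s+u+v$.

The complex is a *$\lambda$-one-sided HDX* if the random walk on every link graph has second eigenvalue at most $\lambda$. It is a *$\lambda$-two-sided HDX* if, in addition, all eigenvalues of these walks are at least $-\lambda$. It is *unweighted* if all chambers have equal weight.

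### 1.2 Our contribution

**Theorem 1.1 (Main).** *For all $d\ge2$, $\Delta\ge1$ and $\lambda\in(0,1)$ there is a constant $C$ such that the following holds. Let $K$ be a complex with $n\ge2$ vertices, dimension at most $d$ and degree at most $\Delta$. Then $K$ is an induced subcomplex of a pure $d$-dimensional complex $X$ such that:*

1. *$X$ is an unweighted $\lambda$-two-sided HDX.*
2. *$X$ has degree at most $C$.*
3. *$X$ has at most $Cn(\log n)^C$ vertices.*

Logarithms are in base 2. We know of no earlier bounded-degree embedding theorem for $\lambda<1/2$, even for graphs and even with polynomial overhead.

The degree bound is what makes the problem hard. Without restrictions on degrees and weights, Dikstein's question has a short positive answer (Proposition 5.1).

We do **not** decide whether constant overhead is possible with bounded degree. Proposition 5.2 indicates the difficulty: either overhead $\Omega(\log n)$ is necessary, or there are superexponentially many bounded-degree 2-complexes with vanishing first Betti number. The analogous counting question for triangulated 3-spheres is a long-standing open problem [DJ95, DP26].

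### 1.3 Overview of the construction

We first subdivide $K$ until its edges have length about $\log n$, and map it at random into a quotient $B$ of an affine building. We reach this subdivision by repeated halving. The result is a sequence of bounded-degree complexes
$$K=Z_t,\ Z_{t-1},\ \dots,\ Z_0=B,\qquad t=O(\log\log n),$$
each obtained from the previous one by a local operation. We call it a *ladder*.

The ladder itself does not expand, so we spread it over a second building quotient $Y$ of size $2^{O(t)}$. The complex $Y$ has a height function that equals about $t$ on one chamber and vanishes on most of $Y$. Its key property is that among the $q+1$ vertices completing a panel, at most one is higher than the whole panel.

Over each vertex of $Y$ of height about $j$ we place a copy of the vertices of $Z_j$. Over height zero we see essentially a product of $B$ and $Y$. Over the highest chamber we see $K$.

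Elsewhere, a typical completion of a face goes downward in $Y$, and the weights make its label in the ladder almost deterministic. Each link is therefore dominated by a copy of a link of $Y$, which expands. The higher levels are light because they have few vertices, so all weights stay within a constant ratio. A final blow-up makes them equal.

### 1.4 Related works

Liu, Mohanty and Yang [LMY20] and Golowich [Gol21] build HDXs around a given expander graph with constant overhead, but only for $\lambda\ge1/2$. Dikstein [Dik23] sparsifies an HDX so that it maps onto a given one, with degree depending on the target. Hopkins and Ray [HR26] give a combinatorial HDX of subpolynomial degree.

Routing graphs along paths in an expander is classical [KR96], and constraint graphs are routed through HDXs in [BMVY25]. Routing turns edges into long paths, whereas Theorem 1.1 keeps every face intact.

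We borrow several ideas:

- Placing a subdivided complex at random follows Gromov and Guth [GG12], who work in Euclidean space.
- Halving distances level by level is the idea of combinatorial horoballs [GM08].
- Studying downward directions of a height function comes from combinatorial Morse theory [BB97].
- Walks along minimal galleries are related to the flows studied in [LLP20].
- Passing to a skeleton to get two-sided expansion is from [DK17].
- A different way to regularize weights appears in [FI20].

### 1.5 Open questions

What is the smallest possible overhead in Theorem 1.1? Our exponent depends on $d$, $\Delta$ and $\lambda$, and we do not know whether it must. Can the host also be made a coboundary expander?

### 1.6 Organization of this paper

Section 2 contains preliminaries. Section 3 proves the main theorem, assuming that ladders exist. Section 4 constructs the ladders. Section 5 discusses the overhead.

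## 2 Preliminaries

### 2.1 Weighted graphs

For a graph with edge weights $\omega$, put
$$\deg(u)=\sum_v\omega(u,v),\qquad \|f\|^2=\sum_u\deg(u)f(u)^2,\qquad \mathcal Q(f)=\sum_{u,v}\omega(u,v)f(u)f(v).$$
By the min-max principle, the second eigenvalue of the walk is at most $\eta$ if $\mathcal Q(f)\le\eta\|f\|^2$ on some subspace of codimension at most one.

**Lemma 2.1.** *Suppose that some of the edges are each charged to one of their endpoints, and that the weight charged to each vertex $u$ is at most $\theta\deg(u)$. Then these edges contribute at most $2\sqrt\theta\,\|f\|^2$ to $\mathcal Q(f)$, in absolute value.*

*Proof.* Write each such edge as $e=u_ev_e$, charged to $u_e$. By Cauchy–Schwarz, the contribution is at most
$$2\Big(\sum_e\omega(e)f(u_e)^2\Big)^{1/2}\Big(\sum_e\omega(e)f(v_e)^2\Big)^{1/2}\le2\sqrt\theta\,\|f\|^2.\qquad\square$$

### 2.2 Standard tools

**Theorem 2.2 (Trickling down [Opp18]).** *Let $X$ be a weighted pure complex with chambers of size $m$, all of whose link graphs are connected. Suppose the link graphs of faces of size $m-2$ have second eigenvalue at most $\eta$, where $0\le\eta\le1/(2m)$. Then $X$ is a $2\eta$-one-sided HDX.*

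**Theorem 2.3 ([AL20]).** *In an $\eta$-one-sided HDX with chambers of size $r$, consider the walk on chambers that deletes a uniformly random vertex and resamples it. Its spectral gap is at least $(1-\eta)^{r-1}/r$.*

**Theorem 2.4 (Local Lemma [EL75]).** *Consider finitely many events determined by independent random variables. Suppose each has probability at most $1/(3(k+1))$ and shares variables with at most $k$ others. Then with positive probability none occurs.*

### 2.3 Affine buildings

Let $m\ge3$, $F=\mathbb F_q((\varpi))$ and $\mathcal O=\mathbb F_q[[\varpi]]$. The vertices of the building $\mathcal B_m(q)$ are the homothety classes of $\mathcal O$-lattices in $F^m$. Its faces come from chains $\Lambda_0\subseteq\dots\subseteq\Lambda_k\subseteq\varpi^{-1}\Lambda_0$. We use the following standard facts; see [AB08] and [LSV05, Section 2].

**(B1)** The vertices have $m$ colors, and a chamber has one vertex of each color. Each panel lies in $q+1$ chambers, and all link graphs are connected. The link of a face of size $m-2$ is $K_{q+1,q+1}$ or the incidence graph of a projective plane of order $q$. It is therefore $(q+1)$-regular, with second adjacency eigenvalue at most $\sqrt q$.

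**(B2)** An apartment has vertex set $\mathbb Z^m/\mathbb Z\mathbf 1$, with the Euclidean norm $|x|^2=\sum x_i^2-(\sum x_i)^2/m$. These norms define a metric on the building, in which chambers have diameter less than $m$. The graph distance between vertices $a,b$ of an apartment is $\max(a-b)-\min(a-b)\le\sqrt2\,|a-b|$. The vertices of a chamber can be ordered cyclically so that consecutive differences are the standard basis vectors, in some order.

**(B3)** For a chamber $C_0$ in an apartment $\mathcal A$, there is a retraction onto $\mathcal A$ that is injective on chambers and preserves distances from points of $C_0$. Of the $q+1$ chambers on any panel, $q$ are sent to the side of the corresponding wall that faces away from $C_0$.

**(B4)** A *gallery of type* $(i_1,\dots,i_k)$ is a sequence of chambers whose $l$-th step changes the vertex of color $i_l$. Let $I\le \mathrm{GL}_m(\mathcal O)$ be the group of matrices that are upper triangular modulo $\varpi$. It fixes a chamber $C_0$ containing $[\mathcal O^m]$.

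If a gallery from $C_0$ is minimal, then the $q^k$ galleries of the same type from $C_0$ have distinct endpoints, and these form one $I$-orbit. The type is a reduced word in the affine Weyl group. Any $m-1$ of its generators generate $\mathrm{Sym}(m)$, so any $\binom m2+1$ consecutive letters of the word include all $m$ colors.

**Lemma 2.5.** *Let $m\ge3$, and let $q\ge4m^2$ be a prime power. There are a constant $C$ and finite complexes $X_e$, for integers $e\ge C$, with color-preserving covering maps $\mathcal B_m(q)\to X_e$ such that:*

1. *$|X_e(0)|\le C^e$, $|X_{e+1}(0)|\le C|X_e(0)|$, and $|X_e(0)|\to\infty$.*
2. *Distinct vertices with the same image in $X_e$ are at graph distance at least $e/C$.*
3. *$X_e$ is an unweighted $(2/\sqrt q)$-one-sided HDX.*

*Proof.* The Cartwright–Steger group $\Gamma\le\mathrm{PGL}_m(F)$ acts simply transitively on the vertices and embeds in $\mathrm{GL}_{m^2}(\mathbb F_q[x])$ [CS98; LSV05, Section 4]. Let $\Gamma_e$ be the normal subgroup of color-preserving elements that are congruent to the identity modulo $x^e$. Then $[\Gamma:\Gamma_e]\le mq^{m^4e}$ and $[\Gamma_e:\Gamma_{e+1}]\le q^{m^4}$.

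The 1-skeleton of the building is a Cayley graph of $\Gamma$, and a word of length $k$ has entries of degree $O(k)$. So nontrivial elements of $\Gamma_e$ have length $\Omega(e)$. For large $e$, the quotient $X_e$ by $\Gamma_e$ is thus a simplicial complex whose links of nonempty faces are those of the building. This gives items 1 and 2. Item 3 follows from (B1) and Theorem 2.2. $\square$

## 3 High dimensional expanders from ladders

A *simplicial map* sends vertices to vertices and faces to faces, possibly of smaller size. The barycentric subdivision $\operatorname{sd}Z$ has the nonempty faces of $Z$ as its vertices and the chains of such faces as its faces.

**Definition 3.1.** A *ladder* from $K$ to $B$ of height $t\ge1$ and width $R$ is a sequence $K=Z_t,\dots,Z_0=B$ of complexes of degree at most $R$. Each step $j\in\{1,\dots,t\}$ is of one of two kinds.

- In a *map step*, we are given a simplicial map $f_j:Z_j\to Z_{j-1}$ under which each vertex has at most $R$ preimages.
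- In a *subdivision step*, $Z_{j-1}=\operatorname{sd}Z_j$.

The *size* of the ladder is $\max_j|Z_j(0)|$.

**Theorem 3.2 (Ladders give embeddings).** *For all $d,\Delta,\lambda$ there are $r_0$ and $\eta_0\in(0,1)$ such that for every $R$ there is $C$ with the following property.*

*Let $K$ have dimension at most $d$ and degree at most $\Delta$. Let $B$ be an unweighted $\eta_0$-one-sided HDX with chambers of size $r\ge r_0$. Suppose there is a ladder from $K$ to $B$ of height $t$, width $R$ and size $N$. Then $K$ is an induced subcomplex of an unweighted $d$-dimensional $\lambda$-two-sided HDX with degree at most $C$ and at most $C^tN$ vertices.*

**Theorem 3.3 (Ladders exist).** *Let $r\ge\max(3,\Delta+1)$, and let $p\ge4r^2$ be a prime power. There is $C$ such that every complex with $n\ge2$ vertices and degree at most $\Delta$ has a ladder to one of the quotients of $\mathcal B_r(p)$ in Lemma 2.5. The ladder has height at most $C+C\log\log n$, width $C$, and size at most $Cn(\log n)^C$.*

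*Proof of Theorem 1.1.* Take $r_0,\eta_0$ from Theorem 3.2. Choose $r\ge\max(r_0,3,\Delta+1)$, and then a prime power $p\ge4r^2$ with $2/\sqrt p\le\eta_0$. Apply Theorem 3.3 and then Theorem 3.2. Since $t=O(1+\log\log n)$, the factor $C^t$ is polylogarithmic in $n$. $\square$

The rest of this section proves Theorem 3.2.

### 3.1 Proof outline and parameters

We build a weighted complex $W$ with chambers of size $m$. We show that its links are connected and that its links of codimension two expand. We then pass to the $d$-skeleton and remove the weights.

Set
$$m=\max\{\Delta,\ d+\lceil1/\lambda\rceil\},\quad \eta=\min\{\lambda/2,\ 1/(2m)\},\quad r_0=m+\lceil8/\eta\rceil,\quad \eta_0=\eta/8 .$$
Given $R\ge2$, choose $\delta$ to be the reciprocal of an integer with $R^2\delta\le\eta^2/32$. Put $\kappa=R\delta^{-mR}$. Finally, choose a prime power $q\ge4m^2$ with
$$R^2\kappa/q\le\eta^2/32,\qquad \kappa/\sqrt q\le\eta/2 .$$
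None of these depends on $K$, $t$ or $N$.

### 3.2 A height function

Let $h$ be a nonnegative function on the vertices of a complex. For a face $s$, let $h(s)$ be the maximum of $h$ on $s$, with $h(\emptyset)=0$. The *level* of a vertex or face is the ceiling of its height. A vertex $y$ is *above* $s$ if $h(y)>h(s)$. Otherwise it is *low* for $s$.

**Lemma 3.4.** *There is a quotient $Y$ of $\mathcal B_m(q)$ as in Lemma 2.5, with $2^{O(t)}$ vertices, and a function $h:Y(0)\to[0,t]$ such that:*

- **(Y1)** *Adjacent vertices have heights differing by at most 1. Some chamber has all its vertices at level $t$.*
- **(Y2)** *Adjacent vertices of positive height have different heights.*
- **(Y3)** *For each panel, at most one of the $q+1$ vertices completing it is above it.*

*Proof.* We first work in the building. Fix a chamber $C_0$ in an apartment $\mathcal A$. Choose a point $o$ in the interior of $C_0$ from which the vertices of $\mathcal A$ have pairwise different distances. Put
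$$h(v)=\max\{0,\ t-\operatorname{dist}(o,v)/m\}.$$
Then (Y1) follows from (B2), and (Y2) follows from (B3).

For (Y3), retract a panel to $\mathcal A$ and take $o$ as the origin. Let $v,v'$ be the two completions of the retracted panel, with $v$ on the side away from $C_0$. Then $|v|>|v'|$. Let $u,u'$ be the neighbors of $v$ in the cyclic order of (B2). Both belong to the panel, and for some $a\ne b$,
$$v=u+e_a,\qquad v'=u+e_b,\qquad u'=u+e_a+e_b.$$
Hence $v+v'=u+u'$, while $|v-v'|^2=2>2-4/m=|u-u'|^2$. The parallelogram law gives
$$2|v|^2>|v|^2+|v'|^2>|u|^2+|u'|^2 .$$
So $v$ is farther from $o$ than one of $u,u'$, and is not above the panel. By (B3), this accounts for $q$ of the $q+1$ completions.

Now take $Y=X_e$, with $e=O(t)$ large enough that the vertices within distance $(t+2)m$ of $o$ have distinct images. Transfer $h$ to these images and set $h=0$ elsewhere. Every chamber with a vertex of positive height lifts into this ball, together with all chambers sharing a panel with it. So the three properties hold in $Y$. $\square$

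**Claim 3.5.** *Let $s$ be a face of $Y$.*

1. *A uniformly random chamber containing $s$ has a vertex above $s$ with probability less than $1/4$.*
2. *If $|s|\le m-2$, the low vertices of $Y_s$ span a connected graph with at least one edge.*

*Proof.* If a chamber has a vertex above $s$, then by (Y2) it has a unique highest vertex. That vertex is outside $s$ and is above the opposite panel. By (Y3), this has probability at most $1/(q+1)$ for each color. Since $m/(q+1)<1/4$, item 1 follows.

In particular, $Y_s$ has an edge between low vertices. If $y$ is low for $s$, then $h(s+y)=h(s)$. By item 1 applied to $s+y$, the walk on $Y_s$ started at $y$ leaves the low vertices with probability less than $1/4$.

If the low vertices were disconnected, one component would have stationary measure at most $1/2$ and escape probability less than $1/4$. This is impossible, because $Y_s$ has second eigenvalue at most $1/2$. $\square$

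### 3.3 Notation for the proof

**The complex $W$.** Its vertices are the pairs $(y,z)$, where $y\in Y(0)$ has some level $j$ and $z\in Z_j(0)$. We call $z$ the *label*.

Let $\hat s$ be a nonempty face $s\in Y$ with one label at each vertex, and let $j$ be the level of $s$. By (Y1), each vertex of $s$ is *upper* (level $j$) or *lower* (level $j-1$). Let $U$ and $D$ be the sets of upper and lower labels. We declare $\hat s$ a face of $W$ if $U\in Z_j$ and, when $j\ge1$,

- in a map step, $f_j(U)\cup D\in Z_{j-1}$;
- in a subdivision step, $D$ is a chain of faces of $Z_j$, each containing $U$.

In both cases $D\in Z_{j-1}$, so $W$ is downward closed.

Given a labeled vertex, an adjacent vertex of $Y$ has at most $R^2$ labels compatible with it. Hence $W$ has bounded degree. It has at most $|Y(0)|N$ vertices.

**Default labels.** Let $z^*$ be the label of the highest vertex of $s$. If $j=0$, let $z^*$ be any fixed label in $U$. Suppose $y\notin s$ is low for $s$ and $s+y\in Y$. Then $y$ has level $j$ or $j-1$. Its *default label for $\hat s$* is
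$$\begin{cases}z^*&\text{if }y\text{ has level }j,\\ f_j(z^*)&\text{if }y\text{ has level }j-1\text{, in a map step},\\ U&\text{if }y\text{ has level }j-1\text{, in a subdivision step}.\end{cases}$$
Adding $y$ with its default label gives a face of $W$ with the same $j$ and $U$.

By Claim 3.5(1), $s$ lies in a chamber with no vertex above $s$. Adding its vertices one at a time with default labels shows that $W$ is pure, with chambers of size $m$.

**Weights.** A chamber of level $0$ has weight $b(U)$, the number of chambers of $B$ containing $U$.

In a chamber of level $j\ge1$, each vertex has a *cost*:

- An upper vertex costs $0$ if its label is $z^*$, and $1$ otherwise.
- In a map step, a lower vertex costs $0$ if its label is $f_j(z^*)$, and $1$ otherwise.
- In a subdivision step, a lower vertex with label $z$ costs $|z|$, the size of $z$ as a face of $Z_j$.

The weight of the chamber is $\delta$ raised to the total cost. All weights lie in $[\delta^{mR},R]$ and are integer multiples of $\delta^{mR}$.

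Adding a low vertex to a face of positive level does not change the highest vertex. This gives the following property.

**(D)** *Complete a panel of positive level by a low vertex. Any non-default label gives at most $\delta$ times the weight given by the default label.*

Indeed, the costs of the other vertices are unchanged. In a subdivision step, a non-default lower label strictly contains $U$.

### 3.4 The proof

**Claim 3.6.** *Every link graph of $W$ is connected.*

**Claim 3.7.** *The link graph of every face of $W$ of size $m-2$ has second eigenvalue at most $\eta$.*

**Lemma 3.8.** *Let $X'$ be a $d$-dimensional $\lambda$-two-sided HDX whose weights are integers between $1$ and $w_0$. Then $X'$ is an induced subcomplex of an unweighted $d$-dimensional $\lambda$-two-sided HDX. The degree and the number of vertices grow by factors depending only on $d,\lambda,w_0$.*

*Proof of Theorem 3.2.* By the two claims and Theorem 2.2, $W$ is a $\lambda$-one-sided HDX. Let $X'$ be its $d$-skeleton, where a $d$-face has the total weight of the chambers containing it. After rescaling, these weights are bounded positive integers.

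For $|s|\le d-1$, the link graphs of $s$ in $X'$ and in $W$ agree up to scaling. This graph is a nonnegative combination of cliques on $m-|s|$ vertices. Its eigenvalues are therefore at least $-1/(m-|s|-1)\ge-\lambda$. So $X'$ is a $\lambda$-two-sided HDX.

Let $\{y_1,\dots,y_m\}$ be a chamber of $Y$ with all vertices at level $t$. Since $m\ge\Delta$, the graph of $K$ has a proper coloring $c:K(0)\to[m]$. A set of vertices of the form $(y_{c(v)},v)$ is a face of $W$ exactly when its labels form a face of $Z_t=K$. Thus $K$ is an induced subcomplex of $X'$. Lemma 3.8 completes the proof. $\square$

### 3.5 Proof of Claim 3.6

Let $\hat s$ be a face of size at most $m-2$, lying over $s\in Y$. Call a vertex $(y,z)$ of its link *low* if $y$ is low for $s$.

Suppose $(y,z)$ is not low. By Claim 3.5(1), $y$ has a neighbor $y'$ in $Y_s$ that is low for $s+y$. By (Y2), $h(y')<h(y)$. Giving $y'$ its default label for $\hat s+(y,z)$ produces a neighbor of $(y,z)$ in the link. Repeating this, we reach a low vertex. It remains to connect the low vertices.

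If $\hat s$ is empty, they are the pairs $(y,x)$ with $h(y)=0$ and $x\in B(0)$. Two of them are adjacent when $yy'\in Y(1)$ and $\{x,x'\}\in B$, including the case $x=x'$. They are connected by Claim 3.5(2) and the connectivity of $B$.

Now let $\hat s$ be nonempty. The low vertices carrying their default labels for $\hat s$ span a copy of the low part of $Y_s$, which is connected.

Take any low vertex $(y,z)$, and a low neighbor $y'$ of $y$ in $Y_s$. Then $(y,z)$ is adjacent to $y'$ with its default label for $\hat s$, with one possible exception. In a subdivision step with $y$ upper and $y'$ lower, the label $z$ may enlarge $U$. In that case, move to $y'$ with its default label for $\hat s+(y,z)$, and repeat the argument from there. The exception cannot recur, because $y'$ is lower. $\square$

### 3.6 Proof of Claim 3.7

Let $\hat s$ have size $m-2$, and let $G$ be its link graph. Let $A$ be the adjacency matrix of the $(q+1)$-regular graph $Y_s$.

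For each vertex $(u,a)$ of $G$, the panel $s+u$ has at least $q$ low completions, and each has a default label. Hence
$$\deg(u,a)\ge q\delta^{mR}.\tag{3.1}$$
We charge some edges as in Lemma 2.1 and bound the rest directly.

**Edges with an endpoint above $s$.** By (Y2), the higher endpoint $v$ is above $s+u$, where $(u,a)$ is the other endpoint. Charge the edge to $(u,a)$.

By (Y3), there is at most one such $v$ for each $u$. It has at most $R^2$ labels, each giving weight at most $R$. By (3.1), the weight charged to $(u,a)$ is at most $(R^2\kappa/q)\deg(u,a)$.

The remaining edges join low vertices. There are two cases.

**Case 1: $s$ has positive level.** Consider an edge between low vertices $(u,a)$ and $(v,b)$ whose labels are not both default for $\hat s$. We claim that one of the labels is non-default for the panel formed by $\hat s$ and the other endpoint.

This is clear if an upper endpoint has a label different from $z^*$. Otherwise neither endpoint changes $U$, so the defaults for the two panels agree with those for $\hat s$. This proves the claim.

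If $b$ is non-default for $\hat s+(u,a)$, charge the edge to $(u,a)$, and otherwise charge it to $(v,b)$. Fix $(u,a)$ and $v$. By (D), the edges over $v$ charged to $(u,a)$ weigh at most $R^2\delta$ times the default edge over $v$. Summing over $v$, the charge is at most $R^2\delta\deg(u,a)$.

The uncharged edges join vertices $(u,z_u)$ and $(v,z_v)$ with default labels for $\hat s$. Costs are additive, so their weights have the form $\alpha(u)\alpha(v)$ with $0<\alpha\le1$.

Given $f$, put $g(u)=\alpha(u)f(u,z_u)$ for low $u$, and $g(u)=0$ otherwise. The uncharged edges contribute $g^{\mathsf T}Ag$ to $\mathcal Q(f)$. When $\sum_ug(u)=0$, (B1) and (3.1) give
$$g^{\mathsf T}Ag\le\sqrt q\sum_ug(u)^2\le\frac{\kappa}{\sqrt q}\|f\|^2\le\frac\eta2\|f\|^2 .$$

**Case 2: $s$ has level zero.** The low vertices are the pairs $(u,x)$ with $h(u)=0$ and $U\cup\{x\}\in B$. An edge between $(u,x)$ and $(v,x')$ has weight
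$$M(x,x')=b(U\cup\{x,x'\}).$$
The matrix $M$ is a Gram matrix, so it is positive semidefinite. Its walk goes from $x$ to a uniformly random chamber $T\supseteq U\cup\{x\}$ of $B$, and then to a uniformly random vertex of $T$.

Let $\mu$ be the second eigenvalue of this walk. It is the maximum, over nonconstant functions $\varphi$, of
$$\operatorname{Var}_T\big(\operatorname{avg}_T\varphi\big)\big/\operatorname{Var}\varphi(x),$$
where $T\supseteq U$ is a uniformly random chamber and $x$ is uniform in $T$.

Put $k=r-|U|\ge r-m$, and let $V$ be the variance of $\varphi$ at a stationary vertex of $B_U$. Since $B_U$ has second eigenvalue at most $\eta_0$, the numerator is at most $(k/r)^2(1/k+\eta_0)V$. The denominator is at least $(k/r)V$, because $x\notin U$ with probability $k/r$. Hence $\mu\le1/k+\eta_0\le\eta/4$.

As $M$ is positive semidefinite, the walk of $A\otimes M$ has second eigenvalue at most $\max(1/\sqrt q,\mu)\le\eta/4$. Let $g$ equal $f$ on low vertices and $0$ elsewhere, and write $d_M(x)$ for the row sums of $M$. A low vertex $(u,x)$ has degree at least $q\,d_M(x)$ in $G$, by (Y3). So on a subspace of codimension at most one, the uncharged edges contribute
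$$g^{\mathsf T}(A\otimes M)g\le\frac\eta4\sum_{u,x}(q+1)\,d_M(x)\,g(u,x)^2\le\frac\eta2\|f\|^2 .$$

**Conclusion.** In both cases Lemma 2.1 applies with $\theta=R^2\kappa/q+R^2\delta\le\eta^2/16$. The charged edges contribute at most $(\eta/2)\|f\|^2$. Thus $\mathcal Q(f)\le\eta\|f\|^2$ on a subspace of codimension at most one. $\square$

### 3.7 Proof of Lemma 3.8

Choose a prime $P\equiv1\pmod{w_0}$ with $w_0\sqrt P/(P-1)\le\lambda$. Let $H\le\mathbb F_P^\times$ be the subgroup of index $w_0$. For $1\le w\le w_0$, let $A_w$ be a union of $w$ cosets of $H$, translated so that $0\in A_w$.

By the Gauss sum bound, a nontrivial additive character sums to at most $\sqrt P$ in absolute value over each coset. Its sum over $A_w$ is therefore at most $\lambda|A_w|$ in absolute value.

Let $X$ have vertex set $X'(0)\times\mathbb F_P$. Its chambers are the sets $\{(v_0,x_0),\dots,(v_d,x_d)\}$ such that $\{v_0,\dots,v_d\}$ is a chamber of $X'$, of some weight $w$, and $\sum_ix_i\in A_w$. Since $0\in A_w$, the vertices $(v,0)$ induce a copy of $X'$.

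Consider a face of $X$ lying over $s\in X'$. If $|s|\le d-2$, at least one coordinate of a chamber remains free after an edge of the link is fixed. Since $|A_w|$ is proportional to $w$, the link graph is $X'_s$ with each vertex replaced by $P$ twins. Its nonzero eigenvalues are those of $X'_s$.

If $|s|=d-1$, then $(u,x)$ and $(v,x')$ are adjacent exactly when $uv$ is an edge of $X'_s$ and $x+x'$ lies in a fixed translate of $A_{w(s+u+v)}$. On functions constant on each fiber, the walk is that of $X'_s$. For a function whose restrictions $f_u$ to the fibers have mean zero, the character bound gives
$$|\mathcal Q(f)|\le\lambda\sum_{u,v}|A_{w(s+u+v)}|\,\|f_u\|_2\|f_v\|_2\le\lambda\|f\|^2 .$$
These two invariant subspaces span all functions. $\square$

## 4 Routing a complex through a building

We now prove Theorem 3.3. Constants in this section depend only on $\Delta,r,p$.

The complex $K$ has at most $\Delta n$ nonempty faces, each of size at most $\Delta$. Fix a proper coloring $c:K(0)\to[\Delta]$.

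### 4.1 Subdividing

For $L\ge1$, define a complex $Q_L$. Its vertices are the vectors $a\in\{0,\dots,L\}^{K(0)}$ whose support is a face of $K$ and whose largest coordinate is $L$. A nonempty set $s$ of vertices is a face if:

1. The union of their supports is a face of $K$.
2. Each coordinate varies by at most 1 on $s$.
3. Some coordinate equals $L$ throughout $s$.

Then $Q_L$ has at most $\Delta nL^\Delta$ vertices. Its degree is bounded independently of $L$, since a vertex has at most $\Delta3^\Delta$ neighbors.

For a face $s$, write $\min s$ and $\max s$ for the coordinatewise minimum and maximum. The set $s\cup\{\min s\}$ is again a face, so the map $s\mapsto\min s$ has bounded fibers.

Sending a face to its indicator vector is an injective simplicial map $\operatorname{sd}K\to Q_1$.

**Claim 4.1.** *The map $s\mapsto\min s+\max s$ is a simplicial map $\operatorname{sd}Q_L\to Q_{2L}$ with bounded fibers.*

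*Proof.* Take a chain $s_1\subset\dots\subset s_k$. Conditions 1 and 3 for its image follow from those for $s_k$.

For condition 2, suppose a coordinate takes values in $\{x,x+1\}$ on $s_k$. On the images it takes values in $\{2x,2x+1,2x+2\}$. The two extreme values cannot both occur, because the $s_i$ are nested and nonempty.

Finally, the image of $s$ determines $\min s$, so the fibers are bounded. $\square$

### 4.2 Random lattices

Let $B$ be a quotient of $\mathcal B_r(p)$ from Lemma 2.5, and let $I\le\mathrm{GL}_r(\mathcal O)$ be as in (B4). Independently for each $v\in K(0)$, sample $x_v\in\mathcal O^r$ distributed as column $c(v)$ of a Haar-random element of $I$. For $a\in Q_L(0)$, put
$$\Lambda_a=\mathcal O^r+\sum_{v\in\operatorname{supp}a}\varpi^{-a_v}\mathcal O\,x_v .$$
Let $\psi(a)\in B(0)$ be the image of $[\Lambda_a]$.

Define also $\operatorname{pos}(a)\in\{0,\dots,L\}^\Delta$. It has entry $a_v$ in position $c(v)$ for each $v\in\operatorname{supp}a$, and zeros elsewhere.

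**Lemma 4.2.** *There is a constant $C_1$ such that if $L\ge C_1\log|B(0)|$, then $\Pr[\psi(a)=x]\le C_1/|B(0)|$ for all $a\in Q_L(0)$ and $x\in B(0)$.*

*Proof.* The columns of a Haar-random $g\in I$ are independent and form a basis of $\mathcal O^r$. The vertices in $\operatorname{supp}a$ have distinct colors. So $\Lambda_a$ is distributed as $g\Lambda$, where
$$\Lambda=\bigoplus_{i=1}^r\varpi^{-\operatorname{pos}(a)_i}\mathcal O e_i$$
and $\operatorname{pos}(a)$ is padded with zeros. Since $r>\Delta$, one exponent is $0$ and another is $-L$. Hence $[\Lambda]$ is at graph distance $L$ from $[\mathcal O^r]$.

Take a minimal gallery from $C_0$ to a chamber containing $[\Lambda]$, of type $(i_1,\dots,i_k)$. Then $k\ge L-1$. By (B4), the image of its last chamber under $g$ is distributed as the endpoint of a uniformly random gallery of this type. It suffices to show that such a gallery equidistributes in $B$.

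We work with functions on the chambers of $B$ and the standard Euclidean norm. Let $P_i$ be the orthogonal projection that averages over the chambers differing at most in color $i$. A gallery step of color $i$ is the operator
$$T_i=P_i-\tfrac1p(\mathrm{Id}-P_i).$$
Since $2/\sqrt p\le1/r$, Theorem 2.3 shows that every $f$ of mean zero satisfies
$$\sum_{i=1}^r\|f-P_if\|^2\ge\tfrac13\|f\|^2.\tag{4.1}$$

Consider $k_0=\binom r2+1$ consecutive steps, of colors $j_1,\dots,j_{k_0}$. Let $f_0$ have mean zero and norm one. Put $f_l=T_{j_l}f_{l-1}$ and $\varepsilon_l=\|f_{l-1}-P_{j_l}f_{l-1}\|$. Then
$$\|f_{l-1}\|^2-\|f_l\|^2\ge\varepsilon_l^2/2,\qquad\|f_l-f_{l-1}\|\le2\varepsilon_l .$$
Every color occurs among these steps, by (B4). Hence $\|f_0-P_if_0\|\le2\sum_l\varepsilon_l$ for every $i$.

By (4.1) and Cauchy–Schwarz, $\sum_l\varepsilon_l^2\ge1/(12rk_0)$. Therefore
$$\|f_{k_0}\|^2\le1-\frac1{24rk_0}.$$

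So after $O(\log|B(0)|)$ steps, every chamber has at most twice its uniform probability. The lemma follows because $B$ has bounded degree. $\square$

**Claim 4.3.** *There are a power of two $L=O(\log n)$, a quotient $B$ with $O(nL^{2\Delta})$ vertices, and a choice of the $x_v$, such that $\psi(a)\ne\psi(a')$ whenever $a$ and $a'$ have disjoint supports.*

*Proof.* Let $L$ be the least power of two above $C_2\log n$, for a large constant $C_2$. By Lemma 2.5, we can choose $B$ with
$$9C_1\Delta^3nL^{2\Delta}\le|B(0)|=O(nL^{2\Delta}),$$
where the implied constant does not depend on $C_2$. For large $C_2$ we then have $L\ge C_1\log|B(0)|$.

For each pair of disjoint nonempty faces $\sigma,\sigma'$ of $K$, define a bad event: $\psi(a)=\psi(a')$ for some $a$ with support $\sigma$ and some $a'$ with support $\sigma'$.

The vertices $\psi(a)$ and $\psi(a')$ are independent. By Lemma 4.2, the event has probability at most
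$$C_1L^{2\Delta}/|B(0)|\le1/(9\Delta^3n).$$
At most $2\Delta^2$ faces meet $\sigma\cup\sigma'$, so the event shares variables with at most $2\Delta^3n$ others. Theorem 2.4 applies. $\square$

### 4.3 Proof of Theorem 3.3

Fix the choices from Claim 4.3. Let $G_k$ be the complex on $\{0,\dots,k\}^\Delta$ whose faces are the sets on which each coordinate varies by at most 1. Let $B\times G_k$ be the complex on pairs of vertices whose faces are the sets with both projections being faces. These complexes have bounded degree.

Define a map
$$\operatorname{sd}Q_L\to B\times G_L,\qquad s\mapsto\big(\psi(\min s),\ \operatorname{pos}(\min s)\big).$$

*The map is simplicial.* A chain of faces gives vectors $a^1\ge\dots\ge a^k\ge a^1-\mathbf 1$, all supported in one face of $K$. Hence
$$\Lambda_{a^1}\supseteq\dots\supseteq\Lambda_{a^k}\supseteq\varpi\Lambda_{a^1},$$
so these lattices form a face of the building. Their positions form a face of $G_L$.

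*The map has bounded fibers.* Consider distinct vertices $a\in Q_L(0)$ with the same value of $(\psi(a),\operatorname{pos}(a))$. Their supports are distinct, since the support and $\operatorname{pos}(a)$ determine $a$. By Claim 4.3, their supports intersect pairwise. So there are at most $\Delta^2$ such vertices. The map $s\mapsto\min s$ also has bounded fibers.

Halving the grid coordinates and rounding down gives simplicial maps $B\times G_k\to B\times G_{\lfloor k/2\rfloor}$, with fibers of size at most $2^\Delta$. The required ladder is
$$K,\ \operatorname{sd}K,\ Q_1,\ \operatorname{sd}Q_1,\ Q_2,\ \dots,\ Q_L,\ \operatorname{sd}Q_L,\ B\times G_L,\ B\times G_{L/2},\ \dots,\ B\times G_0=B .$$
It has bounded width, height $3\log L+O(1)$, and size $O(nL^{3\Delta})$. $\square$

## 5 How much overhead is necessary?

First we answer Dikstein's question when degrees and weights are unrestricted.

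**Proposition 5.1.** *For all $d\ge2$ and $\lambda\in(0,1)$, every complex $K$ of dimension at most $d$ is an induced subcomplex of a weighted $d$-dimensional $\lambda$-two-sided HDX with $O_{d,\lambda}(|K|)$ faces.*

*Proof.* Let $A$ be a set of $k=d+\lceil2/\lambda\rceil$ new vertices. Take all sets $\sigma\cup T$ of size at most $d+1$ with $\sigma\in K$ and $T\subseteq A$. There are at most $2^k|K|$ of them. Give a chamber $\sigma\cup T$ weight $\varepsilon^{|\sigma|}$.

In any link graph, charge each edge with an endpoint in $K$ to its other endpoint, choosing arbitrarily if both are in $K$. For fixed $K$, Lemma 2.1 applies with $\theta=O(\varepsilon)$.

The uncharged edges form a clique with equal weights on at least $k-d+1$ vertices. Their contribution to $\mathcal Q(f)$ is at most $0$ on a subspace of codimension one, and is always at least $-\|f\|^2/(k-d)$. Taking $\varepsilon$ small enough finishes the proof. $\square$

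With bounded degree, the problem is tied to counting. Let $\Phi_D(N)$ be the number of isomorphism types of connected 2-dimensional complexes with degree at most $D$, at most $N$ vertices, and $H^1(\,\cdot\,;\mathbb Q)=0$.

**Proposition 5.2.** *Let $\lambda<1/2$ and let $n$ be even. Suppose every cubic graph on $n$ vertices is a subcomplex of a 2-dimensional $\lambda$-one-sided HDX with degree at most $D$ and at most $N$ vertices. Then*
$$\log\Phi_D(N)+DN\ge\tfrac12n\log n-O(n).$$
*In particular, if $\Phi_D$ grows at most exponentially, then $N=\Omega(n\log n)$.*

*Proof.* By Garland's method [Gar73, Żuk03], a 2-dimensional $\lambda$-one-sided HDX with $\lambda<1/2$ has $H^1(\,\cdot\,;\mathbb Q)=0$. So every host is counted by $\Phi_D(N)$. Each host has at most $DN$ edges, and hence at most $2^{DN}$ cubic subgraphs. There are $n^{n/2}2^{-O(n)}$ isomorphism types of cubic graphs on $n$ vertices. $\square$

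Thus Theorem 1.1 is optimal up to the exponent of the logarithm, unless $\Phi_D$ is superexponential for some $D$. We do not know whether it is.
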